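\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\corr}[1]{\bigl\langle #1\bigr\rangle}

\title[On Descendant Cyclic Hurwitz--Hodge Integrals]{On Descendant Cyclic Hurwitz--Hodge Integrals in Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
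The descendant cyclic Hurwitz--Hodge integrals which give the degree zero, genus zero orbifold Gromov--Witten invariants of $\PP(1,\dots,1,N)$ are evaluated by one localization calculation on a smooth projective variety. The formulas stated for them by Jiang and Tseng in dimensions one and two are shown to be false. A corrected formula and a corrected Virasoro recursion are proved in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

E.~Getzler and R.~Pandharipande \cite{GP} observed that the degree zero part of the Virasoro conjecture predicts formulas for Hodge integrals. Y.~Jiang and H.-H.~Tseng \cite{JT} extended the conjecture to orbifolds; it has recently been proved for effective orbifold curves \cite{HJKLTW}. The main results of \cite{JT}, Theorems 5.2 and 6.2, are formulas for the descendant Hurwitz--Hodge integrals attached to $\PP(1,N)$ and $\PP(1,1,N)$. (We refer throughout to the arXiv text.)

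\emph{These two theorems are false as stated}, for every choice of the constants in them, so we cannot give a proof of the printed formulas. We prove a replacement, Theorem \ref{main}. It evaluates all of the same integrals, and their analogues in every dimension, with no initial values left to be computed.

Correct values can also be extracted from earlier work. T.~Coates, A.~Corti, H.~Iritani and Tseng \cite{CCIT} deduce a mirror theorem for $[\CC^d/\ZZ_N]$ from orbifold quantum Riemann--Roch \cite{Ts} and the geometry of Givental's cone. Our Corollary \ref{mirror} is a form of their theorem. A.~Bayer and C.~Cadman \cite{BC} compute the Euler class of the obstruction bundle by wall-crossing among spaces of weighted curves, and obtain by inclusion--exclusion recursions which invert the mirror map. Theorem \ref{main} is an inversion of the same kind.

Our contribution is a shorter route to these results. We show that the logarithm of a normalized generating series $Z(z)$ has at most a simple pole at $z=0$. The reason is that $Z(z)Z(-z)$ and $z\,\partial Z(z)\cdot Z(-z)$, where $\partial$ counts marked points, have no pole by localization, and one may divide the second by the first. The rest is formal. We need no Grothendieck--Riemann--Roch calculation, wall-crossing, virtual class, or topological recursion relation.

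Several ideas are borrowed. Cancellation of poles on a graph space is due to A.~Givental \cite{G1}. Cadman and R.~Cavalieri \cite{CC} computed $\ZZ_3$-Hodge integrals by localization on maps to gerbes over $\PP^1$. The shift of the equivariant parameter in Lemma \ref{restriction} is the one in Iritani's proof \cite{Ir} of the mirror theorem for toric manifolds, where it is combined with the quantum connection. Series whose logarithm has a simple pole are used, under the name regularizable, by A.~Zinger \cite{Zi}.

Section \ref{prelim} fixes notation. Section \ref{loc} contains the localization, and Section \ref{formula} deduces the formula. In Section \ref{virasoro} we obtain the degree zero Virasoro recursion as a consequence, including a term missing from \cite{JT}. The counterexamples are in Appendix \ref{counter}.

\section{Preliminaries}\label{prelim}

Fix integers $N\geq2$ and $d\geq1$. We work over $\CC$, and cohomology has rational coefficients. The following notation is used throughout.

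\begin{center}
\begin{tabular}{lp{0.72\textwidth}}
$[n]$ & the set $\{1,\dots,n\}$.\\
$\lfloor s\rfloor$, $\{s\}$ & the integer and fractional parts of a number $s$.\\
$\theta_i$ & the \emph{label} of the marked point $p_i$, an element of $\frac1N\ZZ_{\geq0}$.\\
$\theta_A$, $k_A$ & the sums $\sum_{i\in A}\theta_i$ and $\sum_{i\in A}k_i$.\\
$\psi_i$ & the cotangent class at $p_i$ of the coarse curve.\\
$e_y(K)$ & the multiplicative class $\sum_{i\geq0}y^{\operatorname{rank}K-i}c_i(K)$.\\
$P_s(y,z)$ & the product $\prod_{j=1}^{\lfloor s\rfloor}\bigl(y+(s-j)z\bigr)$, for $s\geq0$.\\
$\gamma(s)$ & the product $\prod_{j=1}^{\lfloor s\rfloor}(s-j)$, so that $P_s(0,z)=\gamma(s)z^{\lfloor s\rfloor}$.
\end{tabular}
\end{center}

\subsection{Roots of line bundles}\label{roots}
Let $C\to G$ be a projective family of pointed nodal curves of genus zero over a smooth projective variety. Let $M$ be a line bundle on $C$ whose degree on the fibers is congruent to $N\sum_i\theta_i$ modulo $N$. A \emph{root} of $M$ on a fiber is a balanced twisted curve $\cC$ over that fiber, with a line bundle $L$ and an isomorphism $L^N\cong M$. We require the stabilizers to act faithfully on $L$, and the age of $L$ at $p_i$ to be $\{\theta_i\}$.

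Roots are the twisted stable maps to the gerbe $\sqrt[N]{M/C}$ which lift the identity map of a fiber. They therefore form a Deligne--Mumford stack proper over $G$ \cite[Theorem 1.4.1]{AV}.

Each fiber has exactly one root up to isomorphism (cf.\ \cite{BC,AJT}). Indeed, a line bundle on a twisted $\PP^1$ is determined by its degree and ages, subject only to the degree minus the sum of the ages being an integer. This determines the ages at the nodes successively, starting from the leaves of the dual tree, and gluing along a tree is unique up to isomorphism. Hence the stack of roots has the same rational cohomology as $G$. The same holds equivariantly if $\CC^*$ acts on the data. We regard characteristic classes on this stack as classes on $G$, and always integrate over $G$.

\subsection{Hurwitz--Hodge integrals}
Let $n\geq2$, and let $G=\Mbar_{0,n+1}$ with markings $p_0,\dots,p_n$. Given labels $\theta_1,\dots,\theta_n$, put $\theta_0=\{-\theta_{[n]}\}$. Let $L$ be the universal root of $M=\cO$, and let $\pi$ be the projection of the universal twisted curve. Put
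\[
\lambda=e(R^1\pi_*L),\qquad W=R^1\pi_*L(-p_0),
\]
where $L(-p_0)$ is the sheaf of sections vanishing at the possibly stacky point $p_0$. The $N$-th power of a section of $L$ on a fiber is constant, so $L(-p_0)$ has no nonzero sections there. Thus $W$ is a vector bundle. It depends only on the fractional parts of the labels.

If $\theta_0\neq0$, then $W=R^1\pi_*L$, which has rank $\sum_{i=0}^n\{\theta_i\}-1$ by Riemann--Roch. If no marking is stacky, both bundles are zero. In the remaining case $W$ contains the torsion line bundle $L|_{p_0}$ as a subbundle. So for labels in $[0,1)$ we have
\begin{equation}\label{eW}
e(W)=\begin{cases}0&\text{if $\theta_{[n]}$ is a positive integer,}\\ \lambda&\text{otherwise.}\end{cases}
\end{equation}

For labels in $[0,1)$ we write
\begin{equation}\label{integral}
\corr{\tau_{k_0}(\theta_0)\cdots\tau_{k_n}(\theta_n)}=\int_{\Mbar_{0,n+1}}\lambda^d\,\psi_0^{k_0}\cdots\psi_n^{k_n}.
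\end{equation}
The integrals $\langle\,\cdots|\lambda_{r_1}^d\rangle_g$ of \cite[Section 4]{JT} are the cases with a stacky marking. They are taken over the stack of roots, so they equal \eqref{integral} divided by $N$. They are degree zero invariants of the $d$-dimensional stack $\PP(1,\dots,1,N)$.

\section{Localization on the graph space}\label{loc}

\subsection{Fixed loci}
Let $G_n=\Mbar_{0,n}(\PP^1,1)$. This is the Fulton--MacPherson space of $n$ points on $\PP^1$, a smooth projective variety. Let $\CC^*$ act on $\PP^1$ so that the cotangent line at $0$ has weight $z$. We recall the standard description of the fixed loci \cite{G1}.

The fixed components $F_{A,B}=\Mbar_A\times\Mbar_B$ are indexed by decompositions $[n]=A\sqcup B$ into the markings over $0$ and over $\infty$. If $|A|\geq2$, then $\Mbar_A=\Mbar_{0,|A|+1}$ parametrizes a contracted curve attached at its extra marking $p_0$. If $|A|\leq1$, then $\Mbar_A$ is a point, and for $A=\{i\}$ the class $\psi_i$ restricts to $z$. The same holds for $B$ with $-z$ in place of $z$. The normal bundle has Euler class $\nu_A(z)\nu_B(-z)$, where
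\[
\nu_A(z)=1,\quad -z,\quad (-z)(-z-\psi_0)\qquad\text{for }|A|=0,\quad |A|=1,\quad |A|\geq2.
\]
The factor $-z$ moves the point away from $0$, and the factor $-z-\psi_0$ smooths the node.

Fix labels $\theta_1,\dots,\theta_n$. Let $W_A$ be the bundle $W$ for $\Mbar_A$, with $W_A=0$ if $|A|\leq1$, and put
\[
E_A(y,z)=\frac{e_y(W_A)}{P_{\theta_A}(y,z)}.
\]
We invert $y$, and expand all rational functions as Laurent series at $z=0$.

\begin{lemma}\label{restriction}
For every positive integer $u\equiv1\pmod N$ there is a class $\Omega_u$ in the equivariant cohomology of $G_n$ with coefficients in $\QQ[y^{\pm1}]$, completed with respect to degree, such that
\[
\Omega_u|_{F_{A,B}}=E_A(y-u\theta_Az,\,z)\,E_B(y+u\theta_Bz,\,-z).
\]
\end{lemma}

\begin{proof}
Let $f$ be the universal map to $\PP^1$. Let $M$ be the tensor product over $i$ of the pullbacks of $\cO_{\PP^1\times\PP^1}(\text{diagonal})^{N\theta_i}$ by $(f,ev_i)$, with its natural linearization. On a fiber it is $f^*\cO(\sum_iN\theta_if(p_i))$. Let $L$ be the universal root of $M$, and put
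\[
K=R\pi_*L^{u-1}-R\pi_*L^u,\qquad \Omega_u=e_y(K).
\]
By Section \ref{roots} this is a class on $G_n$. To compute its restrictions we may replace $\CC^*$ by a finite cover and use fractional weights.

Over $F_{A,B}$ we have $M=f^*\cO(N\theta_A\cdot0+N\theta_B\cdot\infty)$. The twisted curve consists of a component $\cP$ with coarse curve $\PP^1$ and contracted curves $\cC_A$, $\cC_B$. The curve $\cC_A$ is absent if $|A|\leq1$, and likewise for $B$. For a line bundle $Q$ the exact sequence
\[
0\to Q|_{\cC_A}(-p_0)\oplus Q|_{\cC_B}(-p_0)\to Q\to Q|_{\cP}\to0
\]
splits $R\pi_*Q$ into three contributions.

On $\cC_A$ the bundle $M$ is trivial of weight $-N\theta_Az$. So $L^{u-1}$, a power of $M$, is trivial there and contributes nothing. The bundle $L^u$ is the root defining $W_A$, with weight $-u\theta_Az$. Thus $\cC_A$ contributes $W_A\otimes\CC_{-u\theta_Az}$ to $K$, where $\CC_w$ denotes the character of weight $w$.

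On $\cP$ we have $L=\cO(\theta_A\cdot0+\theta_B\cdot\infty)$, up to a torsion line bundle from the base, which does not affect rational Chern classes. The pushforward of $L^u$ to $\PP^1$ is then $L^{u-1}(\lfloor\theta_A\rfloor\cdot0+\lfloor\theta_B\rfloor\cdot\infty)$. Its quotient by $L^{u-1}$ is supported at $0$ and $\infty$. If $\xi$ is the coordinate at $0$, the part at $0$ has basis
\[
\xi^{-(u-1)\theta_A-j},\qquad 1\leq j\leq\lfloor\theta_A\rfloor,
\]
with weights $(\theta_A-j)z-u\theta_Az$.

The total contribution to $K$ over $0$ is therefore
\[
\Bigl(W_A-\sum_{j=1}^{\lfloor\theta_A\rfloor}\CC_{(\theta_A-j)z}\Bigr)\otimes\CC_{-u\theta_Az},
\]
and $e_y$ of this class is $E_A(y-u\theta_Az,z)$. Over $\infty$, replace $A$ and $z$ by $B$ and $-z$.
\end{proof}

\subsection{The logarithm of the generating series}
Let $\Lambda$ be a commutative $\QQ$-algebra with a nilpotent ideal $\fm$. We work in the ring $\Lambda[y^{\pm1}]((z))[q^{1/N}]$. An element is \emph{regular} if it has no negative powers of $z$, and $[\,\cdot\,]_+$ denotes the regular part. Let $\Delta$ be the invertible operator which multiplies the coefficient of $q^s$ by $P_s(y,z)^d$. It preserves regularity.

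For $\bt=\sum_\theta t_\theta(z)q^\theta\in\fm[y,z,q^{1/N}]$, define
\[
J(\bt)=-z+\bt+\sum_{n\geq2}\ \sum_{\theta_1,\dots,\theta_n}\frac{q^{\theta_{[n]}}}{n!}\int_{\Mbar_{0,n+1}}\frac{e_y(W)^d\prod_{i=1}^nt_{\theta_i}(\psi_i)}{-z-\psi_0}.
\]
The sum is finite and contains only negative powers of $z$. Define $Z$ by
\[
J(\bt)=-z\,\Delta Z .
\]
Then $Z\equiv1$ modulo $\fm$, so $\log Z$ is defined.

\begin{prop}\label{simplepole}
The series $z\log Z$ is regular.
\end{prop}

\begin{proof}
Fix labels $\theta_1,\dots,\theta_n$, and for $A\subset[n]$ put
\[
Z_A(u,z)=\int_{\Mbar_A}\frac{E_A(y-u\theta_Az,z)^d\prod_{i\in A}t_{\theta_i}(\psi_i)}{\nu_A(z)},
\]
where $\psi_i=z$ if $A=\{i\}$. The equivariant class $H=-\sum_iev_i^*[0]$ restricts to $|A|z$ on $F_{A,B}$. For $a=0,1$, the localization formula \cite{AB} and Lemma \ref{restriction} give
\begin{equation}\label{localization}
\int_{G_n}H^a\,\Omega_u^d\prod_{i=1}^nt_{\theta_i}(\psi_i)=\sum_{A\sqcup B=[n]}(|A|z)^a\,Z_A(u,z)\,Z_B(u,-z).
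\end{equation}
The left side is regular because $G_n$ is compact. On the right side the coefficient of each power of $z$ is a polynomial in $u$. For a negative power this polynomial has infinitely many zeros, so it vanishes. Hence the right side is also regular at $u=0$.

Replace $\bt$ by $v\bt$, where $v$ is a new variable. By the definitions,
\[
Z(z)=\sum_{n\geq0}\ \sum_{\theta_1,\dots,\theta_n}\frac{v^nq^{\theta_{[n]}}}{n!}\,Z_{[n]}(0,z).
\]
Multiply the right side of \eqref{localization} at $u=0$ by $v^nq^{\theta_{[n]}}/n!$, and sum over $n$ and the labels. We find that
\[
Z(z)\,Z(-z)\qquad\text{and}\qquad z\,(v\partial_vZ)(z)\,Z(-z)
\]
are regular. The first is $1$ modulo $\fm$, so its inverse is regular. Dividing, we see that $v\partial_v(z\log Z)$ is regular. Since $\log Z$ is a polynomial in $v$ without constant term, $z\log Z$ is regular. Now put $v=1$.
\end{proof}

For $\bx\in\fm[y,z,q^{1/N}]$ put $I(\bx)=-z\,\Delta e^{-\bx/z}$.

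\begin{cor}[cf.\ \cite{CCIT}]\label{mirror}
We have $I(\bx)=J(\bt)$, where $\bt=z+[I(\bx)]_+$.
\end{cor}

\begin{proof}
By the choice of $\bt$, the difference
\[
\delta=J(\bt)-I(\bx)=-z\,\Delta(Z-e^{-\bx/z})
\]
contains only negative powers of $z$. It vanishes modulo $\fm$. Suppose that it vanishes modulo $\fm^k$, with $k\geq1$. Then so does $Z-e^{-\bx/z}$. Since both terms are $1$ modulo $\fm$, their difference agrees with the difference of their logarithms modulo $\fm^{k+1}$. Thus
\[
\delta\equiv-\Delta(z\log Z+\bx)\pmod{\fm^{k+1}}.
\]
The right side is regular by Proposition \ref{simplepole}, so $\delta$ vanishes modulo $\fm^{k+1}$. By induction $\delta=0$.
\end{proof}

\section{The formula for descendant Hurwitz--Hodge integrals}\label{formula}

Let $n\geq2$, and let $\theta_0,\dots,\theta_n$ be labels in $[0,1)$ with integer sum $r+1$. Number the markings so that $\theta_0\neq0$; the other labels may be zero. Let $k_0,\dots,k_n\geq0$ be integers. The integral \eqref{integral} vanishes for dimension reasons unless
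\begin{equation}\label{dimension}
k_0+\dots+k_n+dr=n-2.
\end{equation}

A \emph{tree} is a collection $T$ of subsets of $[n]$, each with at least two elements, such that $[n]\in T$ and any two members are nested or disjoint. The \emph{children} of $S\in T$ are the maximal sets among the singletons and members of $T$ properly contained in $S$. They form a partition of $S$. Put
\[
s_T(S)=\sum_{B\text{ a child of }S}\{\theta_B\},\qquad \kappa_S=k_S+d\lfloor\theta_S\rfloor-|S|+1.
\]
Call $T$ \emph{admissible} if $\kappa_S\geq0$ for every $S\in T$ other than $[n]$.

\begin{thm}\label{main}
If \eqref{dimension} holds, then
\[
\corr{\tau_{k_0}(\theta_0)\cdots\tau_{k_n}(\theta_n)}=(-1)^{n+k_0}\sum_{T\ \mathrm{admissible}}(-1)^{|T|-1}\prod_{S\in T}\gamma\bigl(s_T(S)\bigr)^d.
\]
\end{thm}

\begin{proof}
Take $\Lambda=\QQ[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$ and $\fm=(\epsilon_1,\dots,\epsilon_n)$, and write $\epsilon^S=\prod_{i\in S}\epsilon_i$. Both $I$ and $J$ are polynomial in $y$. Let $\rho$ be the linear map which sets $y=0$ and replaces $q^s$ by $q^{\{s\}}$. Since $W$ depends only on the fractional parts of the labels, $\rho J(\bt)$ depends only on $\rho\bt$.

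Let $\bx=\sum_{S\neq\emptyset}\epsilon^Sx_S(z)q^{\{\theta_S\}}$, with polynomials $x_S\in\QQ[z]$ to be chosen. Expanding the exponential, the coefficient of $\epsilon^S$ in $\rho I(\bx)$ is $(x_S+U_S)q^{\{\theta_S\}}$, where
\begin{equation}\label{U}
U_S=\sum_{\Pi}\gamma(s_\Pi)^d\,z^{d\lfloor s_\Pi\rfloor}(-z)^{1-|\Pi|}\prod_{B\in\Pi}x_B,\qquad s_\Pi=\sum_{B\in\Pi}\{\theta_B\}.
\end{equation}
Here $\Pi$ runs over the partitions of $S$ into at least two blocks. Choose recursively
\[
x_{\{i\}}=z^{k_i},\qquad x_S=-[U_S]_+\quad\text{for }|S|\geq2.
\]
Then Corollary \ref{mirror} gives
\begin{equation}\label{choice}
\rho I(\bx)=\rho J(\bt),\qquad \bt=\sum_{i=1}^n\epsilon_iz^{k_i}q^{\theta_i}.
\end{equation}

We have $\lfloor s_\Pi\rfloor+\sum_{B\in\Pi}\lfloor\theta_B\rfloor=\lfloor\theta_S\rfloor$. So by induction $U_S$ is a scalar multiple of $z^{\kappa_S}$. For $|S|\geq2$ it follows that $x_S=-U_S$ if $\kappa_S\geq0$, and $x_S=0$ otherwise. Also $\lfloor\theta_{[n]}\rfloor=r$, so $\kappa_{[n]}=-k_0-1$ by \eqref{dimension}.

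Substituting \eqref{U} into itself now expresses $U_{[n]}$ as a sum over admissible trees. Each member other than $[n]$ contributes a sign through $x_S=-U_S$. The numbers $|\Pi|-1$ in a tree add up to $n-1$. Hence
\[
U_{[n]}=(-1)^{n-1}z^{-k_0-1}\sum_{T\ \mathrm{admissible}}(-1)^{|T|-1}\prod_{S\in T}\gamma\bigl(s_T(S)\bigr)^d.
\]
On the other hand, the coefficient of $\epsilon^{[n]}$ in \eqref{choice}, together with \eqref{eW}, shows that $U_{[n]}=(-z)^{-k_0-1}\corr{\tau_{k_0}(\theta_0)\cdots\tau_{k_n}(\theta_n)}$.
\end{proof}

\begin{rmk}
Let $N=d=3$, and take six markings with label $\frac13$. The trees with nonzero weight are $\{[5]\}$ and the five trees $\{[5],S\}$ with $|S|=4$. Theorem \ref{main} gives $-\bigl((\frac23)^3-5(\frac13)^3\bigr)=-\frac19$. Division by $N$ recovers the six-point invariant $-\frac1{27}$ of $[\CC^3/\ZZ_3]$, in agreement with \cite{BC}.
\end{rmk}

\section{The degree zero Virasoro recursion}\label{virasoro}

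We keep the labels and exponents of Section \ref{formula}, without assuming \eqref{dimension}. Put
\[
\beta(\theta)=d\theta+\tfrac{1-d}2,\qquad [b]^p=b(b+1)\cdots(b+p),\qquad \tau_B=\prod_{i\in B}\tau_{k_i}(\theta_i),
\]
and let $V=\{0,\dots,n\}$.

\begin{thm}\label{recursion}
For $p\geq1$ we have
\begin{multline*}
[\tfrac{3-d}2]^p\corr{\tau_{p+1}(0)\,\tau_V}=\sum_{i\in V}[k_i+\beta(\theta_i)]^p\corr{\tau_{k_i+p}(\theta_i)\,\tau_{V\setminus\{i\}}}\\
+\sum_B\sum_{h=0}^{p-1}(-1)^{h+1}[\beta(\{\theta_B\})-h-1]^p\corr{\tau_h(\{-\theta_B\})\,\tau_B}\corr{\tau_{p-1-h}(\{\theta_B\})\,\tau_{V\setminus B}},
\end{multline*}
where $B$ runs over the proper subsets of $[n]$ such that $|B|\geq2$ and $\theta_B$ is not a positive integer.
\end{thm}

\begin{proof}
We follow Givental's interpretation of the constraints as tangent vector fields \cite{G2}. Put
\[
D=z\partial_z+d\,q\partial_q+\tfrac{1-d}2,\qquad \ell=z^{-1}(zD)^{p+1},
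\]
so that $\ell(z^kq^\theta)=[k+\beta(\theta)]^pz^{k+p}q^\theta$. Since $\rho\Delta(z^kq^s)=\gamma(s)^dz^{k+d\lfloor s\rfloor}q^{\{s\}}$, the operator $\rho\Delta$ commutes with $z$ and $D$, and hence with $\ell$.

Take $\bx$ and $\bt$ as in \eqref{choice}, whose proof did not use \eqref{dimension}. The operator $Dz$ preserves $\Lambda[z,q^{1/N}]\,e^{-\bx/z}$, and $\ell z=(Dz)^{p+1}$. So $\ell(-ze^{-\bx/z})=g\,e^{-\bx/z}$ for some $g\in\Lambda[z,q^{1/N}]$. Adjoin to $\Lambda$ and $\fm$ an element $\eta$ with $\eta^2=0$. Then
\[
(1+\eta\ell)\,\rho J(\bt)=\rho I(\bx+\eta g)=\rho J\bigl(\bt+\eta\,[\ell\rho J(\bt)]_+\bigr),
\]
where the second equality is Corollary \ref{mirror}.

Compare the coefficients of $\eta\,\epsilon^{[n]}q^{1-\theta_0}(-z)^{-k_0-1}$. Since $\beta(1-\theta_0)=1-\beta(\theta_0)$, the left side gives
\[
-[k_0+\beta(\theta_0)]^p\corr{\tau_{k_0+p}(\theta_0)\,\tau_{[n]}}.
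\]
On the right side, $[\ell\rho J(\bt)]_+$ is inserted at one marking. The term $-z$ of $J$ contributes $-[\frac{3-d}2]^p\corr{\tau_{p+1}(0)\,\tau_V}$. The term $\bt$ contributes the summands $i\neq0$ of the first sum. By \eqref{eW}, the integrals in $J$ contribute the double sum.
\end{proof}

\begin{rmk}
The recursions (5.5) and (6.4) of \cite{JT} are the cases $d=1,2$ of Theorem \ref{recursion} with the double sum omitted. This sum does not vanish in general. For $d=p=1$ and four markings $\tau_0(\frac14)$, the theorem reads $2=\frac54+\frac34$, and $\frac34$ is the double sum. The corresponding quadratic term is present in the operators of \cite[Section 1.4]{HJKLTW}.
\end{rmk}

\appendix

\section{On the formulas of Jiang and Tseng}\label{counter}

Let $d=1$ or $2$. Fix nonzero labels $\theta_1,\dots,\theta_m$ in $[0,1)$ with integer sum. Put $\beta_j=\beta(\theta_j)$, which is $\theta_j$ for $d=1$ and $2\theta_j-\frac12$ for $d=2$. Write $(k+\beta)!=\beta(\beta+1)\cdots(\beta+k)$. Theorems 5.2 and 6.2 of \cite{JT} assert that the integrals satisfying the dimension constraint are
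\begin{equation}\label{claimed}
\Bigl\langle\prod_{j=1}^m\tau_{k_j}(\theta_j)\prod_{i=1}^b\tau_{l_i}(0)\Bigr\rangle=\frac{(m+b-3)!\,\sum_jc_j(k_j+\beta_j)}{\prod_i\phi(l_i)\prod_j(k_j+\beta_j)!}.
\end{equation}
Here $\phi(l)$ is $l!$ for $d=1$ and $(l-\frac12)!$ for $d=2$. The constants $c_j$ do not depend on $b$ or on the exponents; we have absorbed overall constant factors into them. We show that no choice of constants works. In particular, the failure does not depend on the sign of $\lambda$, the normalization of the integrals, or the convention for $(-\frac12)!$.

\subsection{An example without Hodge classes}
Take $N=m=5$, all $\theta_j=\frac15$, and $b=0$. Then $R^1\pi_*L=0$ and $\lambda=1$. All $\beta_j$ equal $\beta=\frac15$ for $d=1$, and $\beta=-\frac1{10}$ for $d=2$.

By \eqref{claimed}, the integral multiplied by $\prod_j(k_j+\beta)!$ is an affine function of the exponents. Its value at $(1,1,0,0,0)$ is then the mean of its values at $(2,0,0,0,0)$ and $(0,2,0,0,0)$. On $\Mbar_{0,5}$ we have $\int\psi_1\psi_2=2$ and $\int\psi_1^2=\int\psi_2^2=1$. So $2(1+\beta)=2+\beta$, which is false.

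\subsection{Examples in which every monodromy occurs}
In \cite[Section 4]{JT} each nontrivial element of $\ZZ_N$ is assumed to occur at some marking. The formulas fail under this assumption as well.

Take $N=3$ and any $r\geq1$. Take one marking with label $\frac23$ and $3r+1$ markings with label $\frac13$, so that $m=3r+2$. Put $a=(3-d)r-1$. We claim that for all $b\geq0$,
\begin{equation}\label{example}
\corr{\tau_{a+b}(\tfrac23)\,\tau_0(\tfrac13)^{3r+1}\,\tau_0(0)^b}=(-1)^{dr}\gamma(r+\tfrac13)^d\neq0.
\end{equation}
The string equation reduces this to $b=0$. Apply Theorem \ref{main} with $\theta_0=\frac23$. For $|S|\geq2$, the inequality $\kappa_S=d\lfloor|S|/3\rfloor-|S|+1\geq0$ forces $d=2$ and $|S|=3$. An admissible tree containing such a set has the factor $\gamma(1)=0$. So only the tree with one member contributes, which proves \eqref{example}.

Formula \eqref{claimed} would make the left side of \eqref{example} equal to
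\[
\frac{(m+b-3)!\,Q(b)}{\phi(0)^b\,(a+b+\beta)!},
\]
where $\beta=\beta(\frac23)$ and $Q$ is a polynomial of degree at most one. By \eqref{example}, $Q$ is nonzero and the values at $b$ and $b+1$ agree. Hence
\[
(b+m-2)\,Q(b+1)=\phi(0)\,(b+a+1+\beta)\,Q(b)
\]
as polynomials in $b$. The leading coefficients give $\phi(0)=1$. The next coefficients give $m-2+\deg Q=a+1+\beta$, so $\beta$ is an integer. But $\beta=\frac23$ for $d=1$ and $\beta=\frac56$ for $d=2$, a contradiction.

\end{document}
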